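\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[comma,authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\conv}{conv}

\title{Pairwise Maximin Share Allocations Exist in Large Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An allocation of indivisible items that is pairwise maximin share fair (PMMS)
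can fail to exist, even for additive valuations. We prove that this failure is
always a rounding effect. For arbitrary preferences over bundles of at most $k$
items, there is a Pareto optimal assignment that satisfies PMMS exactly and
misses the supply of each item by fewer than $2k$ copies, whatever the number of
agents. The assignment even gives every agent her maximin share within every
group (GMMS). In course allocation, it can be taken to be an approximate
competitive equilibrium with the same market-clearing error as in Budish's
theorem. Moreover, every instance has a replica with a complete allocation that
is GMMS and Pareto optimal. For additive goods or chores with nonzero values,
that allocation is also EFX.
\end{abstract}

\section{Introduction}

A market in which everyone has the same income is a classical way to divide
resources fairly \citep{varian1974}. Each agent could have bought what any other
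agent bought, so nobody is envious. When items are indivisible, such a market
may not clear. Making it large does not help: if there is one valuable good for
every two agents, half of the agents will be envious at any scale.

\emph{Pairwise maximin share (PMMS)} fairness permits only the envy that
indivisibility can justify. It requires that no agent be able to divide her own
bundle and another agent's bundle into two parts that she both prefers to what
she holds \citep{caragiannis2019}. Imposing the same test on groups of every
size gives \emph{groupwise maximin share (GMMS)} fairness \citep{barman2018}.
For complete allocations, GMMS implies the maximin share (MMS) guarantee. For
strictly positive additive valuations it also implies envy-freeness up to any
good (EFX), and so envy-freeness up to one good (EF1).

These stronger notions cannot be guaranteed. \citet{aziz2026} showed that PMMS
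allocations need not exist for additive goods. MMS can fail for additive goods
too \citep{kurokawa2018}, and EFX can fail for additive chores \citep{he2026}
and for submodular goods \citep{akrami2026}. In applications such as course
allocation, however, each item has many copies and a small mismatch between
demand and supply is tolerable. For that setting, \citet{budish2011} proved that
a market with almost equal incomes nearly clears. His allocations are EF1 and
satisfy a relaxed MMS guarantee, in which $n$ agents divide the items into $n+1$
parts. It is natural to ask whether such relaxations are still necessary once a
small market-clearing error is allowed.

\paragraph{Our contribution.}
We show that they are not. Consider $n$ agents and $d$ items, each item
available in some number of copies. The agents have arbitrary preferences over a
common set of permitted bundles, and some complete allocation into permitted
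bundles exists. A bundle contains at most $k$ copies in total, and $\sigma\geq1$
bounds the squared Euclidean distance between two bundles. If bundles are sets,
one can take $\sigma=\min\{2k,d\}$. An \emph{assignment} gives each agent a
bundle and need not match the supply. The \emph{$N$-fold replica} has $N$ clones
of every agent and $N$ times the supply.

\begin{theorem}[Main result]\label{thm:main}
Every such instance has the following properties.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item There is a GMMS, MMS and Pareto optimal assignment whose demand for each
item differs from the supply by at most $2k-1$. In fact, some lottery over such
assignments clears the market in expectation and is ex ante envy-free and
ordinally efficient.
\item There is a GMMS, MMS and Pareto optimal assignment whose demand vector is
within Euclidean distance $\sqrt{\sigma d}/2$ of the supply.
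\item Without exceeding the supply, all but at most $d$ agents can be given
bundles that are GMMS among these agents and meet their maximin shares in the
whole instance.
\item For some $N\leq\sigma^{d/2}$, and for every multiple of it, the $N$-fold
replica has a complete allocation that is GMMS and Pareto optimal.
\end{enumerate}
\end{theorem}

All fairness guarantees in Theorem~\ref{thm:main} are exact, and none of the
bounds depends on $n$ or on the preferences. Items may be goods, chores or a
mixture, with any complementarities. The error in (b) is the one in Budish's
theorem, and in his model the assignment can be chosen to be one of his
approximate equilibria (Corollary~\ref{cor:budish}). For additive valuations, no
limit on bundles has to be assumed.

\begin{theorem}[Additive valuations]\label{thm:additive}
Suppose that valuations are additive, all values are positive or all are
negative, and every bundle is permitted. Let $m$ be the total number of copies,
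let $\rho$ be the largest ratio between two item values of the same agent, and
put $s=\lfloor1+\rho m/n\rfloor$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item For some $N\leq(\sqrt2\,s)^d$, and for every multiple of it, the $N$-fold
replica has a complete allocation that is GMMS, EFX and Pareto optimal.
\item The instance itself has an allocation that leaves at most $4s-2$ copies of
each item unallocated and is GMMS, EFX and Pareto optimal for the allocated
items.
\end{enumerate}
\end{theorem}

Thus no additive counterexample with nonzero values of one sign, whether to
PMMS, GMMS or EFX, persists in all of its replicas. Note that it would not be
enough to let the clones of each agent share their own copy of the items,
because the fairness tests also compare clones of different agents.

The results have a definite limit. The per-item bounds are informative when
items have many more than $k$ (or $s$) copies. We do not settle whether EFX
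allocations of additive goods exist without replication or adjustment of the
supply. For GMMS some such change is unavoidable, and
Section~\ref{sec:limits} shows that no fixed replication factor suffices.

\section{Related Work}

\paragraph{Nonexistence.}
The example of \citet{aziz2026} has four agents and four kinds of goods, and it
builds on the chore instance of \citet{he2026}. \citet{goelz2026} gave a
counterexample with three agents, and \citet{bei2026} showed that deciding
existence is NP-hard. \citet{mahabadi2026} showed that EFX can conflict with
Pareto optimality for additive goods. By Theorem~\ref{thm:additive}, for
positive values this conflict also disappears in a suitable replica.

\paragraph{Approximations and adjusted supply.}
For additive goods, complete $4/5$-PMMS and $2/3$-GMMS allocations exist
\citep{amanatidis2026}. Exact EFX can be obtained for monotone goods by leaving
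fewer than $n$ goods unallocated \citep{chaudhury2021}. Exact MMS can be
obtained by duplicating goods or discarding chores \citep{barman2025}. MMS alone
is comparatively easy in our setting, since each agent can draw a random part of
her own maximin partition. That argument gives no control over pairs or groups.
\citet{gorantla2023} obtain envy-freeness when a fixed set of agents with
distinct valuations shares sufficiently many copies. In our regime the number of
copies per agent stays bounded, and envy-freeness remains impossible.

\paragraph{Markets with artificial money.}
Pseudo-markets go back to \citet{hylland1979}. \citet{nguyen2016} implement
ex ante envy-free and efficient lotteries over bundles while exceeding each
supply by at most $k-1$. Closest to our work are \citet{budish2011} and
\citet{nguyen2025}. The latter introduce competitive equilibrium from random
incomes and obtain ordinal efficiency, ex ante envy-freeness and ex post EF1
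with near-feasibility. We use their kind of equilibrium. What is new is a
distribution of incomes for which, in the limit, every realization is GMMS.

\section{Model and Definitions}\label{sec:model}

The agents are $1,\ldots,n$ and the supply is $q\in\Z_{\geq0}^d$. The permitted
bundles form a finite set $\B\subseteq\Z_{\geq0}^d$. The size $|x|$ of a bundle
is the sum of its coordinates, and $x\pm g$ denotes $x$ with one copy of item $g$
added or removed. Agent $i$ has a complete and transitive preference
$\succeq_i$ on $\B$, with strict part $\succ_i$.

We treat two models at once.
\begin{itemize}[itemsep=1pt]
\item \emph{No disposal.} We assume $q/n\in\conv\B$, which holds if a complete
allocation exists. The notation $u\sqsubseteq w$ means $u=w$.
Theorems~\ref{thm:main} and~\ref{thm:additive} refer to this model.
\item \emph{Free disposal.} We assume that $0\in\B$ and that all supplies are
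positive. The notation $u\sqsubseteq w$ means $u\leq w$. This is the course
allocation model. A schedule that is infeasible for a particular agent is ranked
by her below the empty bundle.
\end{itemize}

An \emph{assignment} is a tuple $(x_1,\ldots,x_n)\in\B^n$, and its \emph{demand}
is $\sum_i x_i$. It is an \emph{allocation} if its demand is at most $q$, and it
is \emph{complete} if its demand equals $q$. An \emph{$r$-division} of a vector
$w$ is a tuple $(z_1,\ldots,z_r)\in\B^r$ with $\sum_\ell z_\ell\sqsubseteq w$.

\begin{definition}[Maximin share fairness]
A bundle $x$ \emph{meets the $r$-share of $w$} for agent $i$ if there is no
$r$-division of $w$ all of whose parts she strictly prefers to $x$. An
assignment is \emph{MMS} if each $x_i$ meets the $n$-share of $q$ for $i$. It is
\emph{GMMS} if, for every group $G$ and every $i\in G$, the bundle $x_i$ meets
the $|G|$-share of $\sum_{h\in G}x_h$ for $i$. It is \emph{PMMS} if this holds
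for all groups of size two.
\end{definition}

An assignment is \emph{Pareto optimal} if no $n$-division $(z_i)$ of its demand
has $z_i\succeq_i x_i$ for all $i$, with at least one strict preference. It is
\emph{EFX} for goods if $x_i\succeq_i x_h-g$ for all $i,h$ and all $g$ in $x_h$.
It is EFX for chores if $x_i-g\succeq_i x_h$ for all $i,h$ and all $g$ in $x_i$.
It is \emph{EF1} for goods if, whenever $x_h\succ_i x_i$, some $g$ in $x_h$ has
$x_i\succeq_i x_h-g$.

A \emph{random assignment} is a tuple $y=(y_1,\ldots,y_n)$ of distributions on
$\B$. Its expected demand is $T(y)=\sum_i\sum_x y_i(x)\,x$. A distribution
$\lambda$ \emph{dominates} $\lambda'$ for agent $i$ if
\[
 \lambda\{z:z\succeq_i x\}\geq\lambda'\{z:z\succeq_i x\}
 \qquad\text{for every }x\in\B.
\]
We call $y$ \emph{ex ante envy-free} if $y_i$ dominates $y_h$ for $i$, for all
$i,h$. We call it \emph{ordinally efficient} if there is no $y'$ with
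$T(y')\sqsubseteq q$ such that each $y_i'$ dominates $y_i$ for $i$ and at least
one of the defining inequalities is strict.

\section{The Equilibrium}\label{sec:equilibrium}

We first construct one menu $S_i$ of bundles for each agent. Every way of
choosing from the menus will be fair, and some random choice will clear the
market.

\begin{theorem}\label{thm:menus}
In either model there is an ex ante envy-free and ordinally efficient random
assignment $y$ with $T(y)\sqsubseteq q$ whose supports $S_1,\ldots,S_n$ have the
following properties. Let $r\geq1$, let $i_1,\ldots,i_r$ be agents, with
repetitions allowed, and let $x_\ell\in S_{i_\ell}$ for each $\ell$. Then:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item $x_1$ meets the $r$-share of $\sum_\ell x_\ell$ for $i_1$;
\item $x_1$ meets the $n$-share of $q$ for $i_1$;
\item no $r$-division $(z_\ell)$ of $\sum_\ell x_\ell$ has
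$z_\ell\succeq_{i_\ell}x_\ell$ for all $\ell$, with at least one strict
preference.
\end{enumerate}
\end{theorem}

The argument tracks the \emph{slack} of a bundle, which is the amount by which
its price falls short of $1$. Each agent receives the income $1-e^{-KU}$, where
$U$ is uniform on $[0,1]$ and $K$ is large. The slack that she is forced to
leave therefore ranges over many orders of magnitude. If she buys a bundle with
probability $\mu$, every better bundle must have at most $e^{-K\mu}$ times its
slack. Redividing the bundles of a group cannot reduce their total slack, so not
all of the new parts can be better.

\begin{proof}[Proof of Theorem~\ref{thm:menus}]
\textbf{Step 1: prices and slack.}
Under free disposal, let $C=\R_{\geq0}^d$.

Without disposal, first replace $\B$ by its intersection with the smallest face
of $\conv\B$ containing $q/n$. A distribution on bundles whose mean lies in a
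face is supported on that face. Hence none of the removed bundles can occur in a
division or a competing random assignment considered in the theorem. Now $q/n$
lies in the relative interior of $\conv\B$. Let $C$ be the linear span of the
differences between bundles in $\B$.

In both models, define for $p\in C$
\[
 D_p(x)=1-p\cdot x+\min_{z\in\B}p\cdot z,
 \qquad
 \gamma(p)=p\cdot q-n\min_{z\in\B}p\cdot z.
\]
The slack $D_p$ is affine in $x$, and its maximum on $\B$ is $1$. The function
$\gamma$ is continuous and positively homogeneous. It is positive on
$C\setminus\{0\}$: under free disposal it equals $p\cdot q$, and without
disposal a nonzero $p\in C$ is nonconstant on $\conv\B$ and so is not minimized
in the relative interior. Fix $R>0$ such that $\gamma(p)>n$ for every $p\in C$
with $\|p\|=R$.

\medskip\noindent\textbf{Step 2: the market clears for each $K$.}
Fix $K>0$, and let $F$ be the distribution function of $e^{-KU}$. On
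$(-\infty,1]$ it is the continuous function
\[
 F(a)=\begin{cases}
 0,& a\leq e^{-K},\\
 1+(\ln a)/K,& e^{-K}\leq a\leq1.
 \end{cases}
\]
List the indifference classes of agent $i$ from best to worst as
$L^i_1,L^i_2,\ldots$, and put
\[
 a^i_\ell(p)=\max\{D_p(x):x\in L^i_1\cup\cdots\cup L^i_\ell\}.
\]
These numbers are nondecreasing in $\ell$, and the last one is $1$. Set
$F(a^i_0(p))=0$. Let $Y_i(p)$ be the set of distributions $y_i$ such that, for
every $\ell$,
\begin{equation}\label{eq:demand}
 y_i(L^i_\ell)=F(a^i_\ell(p))-F(a^i_{\ell-1}(p)),
 \qquad
 y_i(x)\bigl(a^i_\ell(p)-D_p(x)\bigr)=0\quad(x\in L^i_\ell).
\end{equation}
In words, the agent buys a best affordable bundle and breaks ties by price. If a
class receives positive mass, then $a^i_\ell(p)$ is attained in that class.
Hence $Y_i(p)$ is nonempty. It is convex, and $Y_i$ has a closed graph because
all terms in \eqref{eq:demand} are continuous. Every bundle bought with positive
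probability has $D_p(x)>e^{-K}>0$.

Let $C_R=\{p\in C:\|p\|\leq R\}$. By Kakutani's theorem, the correspondence
\[
 (p,y)\longmapsto
 \Bigl(\operatorname*{arg\,max}_{p'\in C_R}\;p'\cdot(T(y)-q)\Bigr)
 \times\prod_i Y_i(p)
\]
has a fixed point $(p^K,y^K)$. Write $e=T(y^K)-q$. Since $0\in C_R$ and
purchased bundles have positive slack,
\[
 0\leq p^K\cdot e<n-\gamma(p^K).
\]
Thus $\|p^K\|<R$, so $p^K$ maximizes $p'\cdot e$ over the whole cone $C$. It
follows that $p^K\cdot e=0$ and that $p'\cdot e\leq0$ for all $p'\in C$. Without
disposal we have $e\in C$, and hence $e=0$. Under free disposal we obtain
$e\leq0$, and every item in excess supply has price zero. In both cases
$T(y^K)\sqsubseteq q$.

\medskip\noindent\textbf{Step 3: there is no ex ante envy.}
Fix $i$ and $\ell$, and let $W=L^i_1\cup\cdots\cup L^i_\ell$ and
$a=a^i_\ell(p^K)$. Summing \eqref{eq:demand} gives $y^K_i(W)=F(a)$. Every bundle
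in $W$ has slack at most $a$. Another agent $h$ buys such bundles only from
classes $L^h_t$ with $a^h_t(p^K)\leq a$. These classes form an initial segment
of her list, and their masses sum to at most $F(a)$. Therefore
$y^K_h(W)\leq y^K_i(W)$.

\medskip\noindent\textbf{Step 4: better bundles have much smaller slack.}
By compactness, $y^K$ converges to a random assignment $y$ along some sequence
$K\to\infty$. The limit satisfies $T(y)\sqsubseteq q$ and is ex ante envy-free.
Let $S_i$ be the support of $y_i$, and let $\mu>0$ be half of the smallest
positive probability in $y$.

We claim that for every $\theta\in(0,1)$ there is $p\in C$ such that, for all
$i$, all $x\in S_i$ and all $z\in\B$,
\begin{gather}
 0<D_p(x)\leq1,\qquad p\cdot T(y)=p\cdot q,\label{eq:positive}\\
 z\succeq_i x\ \Longrightarrow\ D_p(z)\leq D_p(x),\label{eq:weak}\\
 z\succ_i x\ \Longrightarrow\ D_p(z)\leq\theta D_p(x).\label{eq:gap}
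\end{gather}
Take $p=p^K$, with $K$ far enough along the sequence that the following hold:
$e^{-K\mu}\leq\theta$; $y^K_i(x)\geq\mu$ for all $i$ and $x\in S_i$; and every
item in excess supply under $y$ is in excess supply under $y^K$. Such items have
price zero, so Step 2 gives \eqref{eq:positive}.

Let $x\in S_i\cap L^i_\ell$. By \eqref{eq:demand}, $D_p(x)=a^i_\ell(p)$, which
proves \eqref{eq:weak}. Now let $z\succ_i x$. If $D_p(z)\leq0$, then
\eqref{eq:gap} is immediate. Otherwise $0<D_p(z)\leq a^i_{\ell-1}(p)$. We have
$F(a)\geq1+(\ln a)/K$ on $(0,1]$, with equality at $D_p(x)$. Hence
\[
 \mu\leq y^K_i(L^i_\ell)\leq F(D_p(x))-F(D_p(z))
 \leq\frac1K\ln\frac{D_p(x)}{D_p(z)}.
\]
This gives $D_p(z)\leq e^{-K\mu}D_p(x)$ and proves the claim.

\medskip\noindent\textbf{Step 5: no redivision is an improvement.}
Let $x_\ell\in S_{i_\ell}$ for $\ell=1,\ldots,r$. Choose
$0<\theta<\min\{1/r,\mu/n\}$ and take $p$ from Step 4. Observe that
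$u\sqsubseteq w$ implies $p\cdot u\leq p\cdot w$ in both models. Every
$r$-division $(z_\ell)$ of $\sum_\ell x_\ell$ therefore satisfies
\begin{equation}\label{eq:conserve}
 \sum_\ell D_p(z_\ell)\geq\sum_\ell D_p(x_\ell)\geq D_p(x_1).
\end{equation}
If $i_1$ strictly preferred every $z_\ell$ to $x_1$, then by \eqref{eq:gap} the
left side would be at most $r\theta D_p(x_1)<D_p(x_1)$. This proves (i).

Similarly, by \eqref{eq:positive}, every $n$-division $(z_\ell)$ of $q$
satisfies
\[
 \sum_\ell D_p(z_\ell)\geq\sum_i\sum_x y_i(x)D_p(x)
 \geq\mu D_p(x_1)>n\theta D_p(x_1),
\]
so (ii) follows from \eqref{eq:gap}. A division as in (iii) would have strictly
smaller total slack than $(x_\ell)$, by \eqref{eq:weak} and \eqref{eq:gap}. This
contradicts \eqref{eq:conserve}.

Finally, suppose that $y'$ witnesses a failure of ordinal efficiency. For each
$i$, couple $z_i\sim y_i'$ and $x_i\sim y_i$ by their quantiles in $\succeq_i$.
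Then $z_i\succeq_i x_i$ almost surely, and for some $i$ the preference is strict
with positive probability. By \eqref{eq:weak} and \eqref{eq:gap}, the expected
total slack is strictly smaller under $y'$. Hence
$p\cdot T(y')>p\cdot T(y)=p\cdot q$, contradicting $T(y')\sqsubseteq q$.
\end{proof}

\section{The Allocations}\label{sec:rounding}

Since every choice from the menus is fair, it remains only to choose so that
demand is close to supply. The rounding arguments are standard, and we include
them for completeness.

\begin{lemma}\label{lem:round}
Let $y$ be a random assignment with supports $S_i$, and let $\bar q=T(y)$.
Suppose that the bundles in these supports have size at most $k\geq1$ and
pairwise squared distance at most $\sigma\geq1$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item Some lottery on $\prod_i S_i$ has marginals $y$ and always satisfies
$\|\sum_i x_i-\bar q\|_\infty<2k$.
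\item Some assignment in $\prod_i S_i$ satisfies
$\|\sum_i x_i-\bar q\|_2\leq\sqrt{\sigma d}/2$.
\item All but at most $d$ agents can be given bundles $x_i\in S_i$ whose sum is
at most $\bar q$.
\item If $\bar q$ is integral, then for some positive integer
$N\leq\sigma^{d/2}$ one can choose $N$ bundles from each $S_i$, with repetitions
allowed, whose overall sum is $N\bar q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We change the probabilities gradually. Let $\Phi$ be the current set of
pairs $(i,x)$ with $0<y_i(x)<1$, and suppose it is nonempty. An agent who occurs
in $\Phi$ occurs at least twice, so at most $|\Phi|/2$ agents occur. Call an item
$g$ \emph{active} if $\sum_{(i,x)\in\Phi}x(g)>2k$, where $x(g)$ is the number of
copies of $g$ in $x$. These sums add up to at most $k|\Phi|$, so fewer than
$|\Phi|/2$ items are active.

There is therefore a nonzero direction, supported on $\Phi$, that preserves each
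agent's total probability and the expected demand for each active item. Move
forward or backward along it until some variable reaches $0$ or $1$, choosing
the sign at random so that the expected change is zero. Repeating this ends in
an assignment and preserves the marginals. The demand for an item stays fixed
until the item becomes inactive. After that, each variable then in $\Phi$
changes by less than $1$ overall, so the demand changes by less than $2k$.

For the other parts, let $y'$ be a vertex of the polytope of random assignments
that are supported on the sets $S_i$ and have expected demand $\bar q$. Let
$s_i$ be the support size of $y_i'$, and fix one bundle $x_i^0$ in that support.
The vectors $x-x_i^0$, over all agents $i$ and all other bundles $x$ in the
support of $y_i'$, are linearly independent. Otherwise $y'$ could be moved in
two opposite directions within the polytope. Hence
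\begin{equation}\label{eq:vertex}
 t:=\sum_i(s_i-1)\leq d.
\end{equation}

(b) Draw $x_i$ and $x_i'$ from $y_i'$, all independently. Then
\[
 \E\Bigl\|\sum_i x_i-\bar q\Bigr\|_2^2
 =\sum_i\tfrac12\,\E\|x_i-x_i'\|_2^2
 \leq\sum_i\frac\sigma2\Bigl(1-\frac1{s_i}\Bigr)
 \leq\sum_i\frac\sigma4(s_i-1)\leq\frac{\sigma d}4.
\]

(c) By \eqref{eq:vertex}, at most $d$ agents have $s_i>1$. Give each other agent
her bundle $x_i^0$.

(d) The $t$ probabilities of the bundles $x\neq x_i^0$ solve the integer system
\[
 \sum_i\sum_{x\neq x_i^0}y_i'(x)\,(x-x_i^0)=\bar q-\sum_i x_i^0.
\]
Choose $t$ independent rows, and let $N$ be the absolute value of their
determinant, with $N=1$ if $t=0$. Hadamard's inequality gives
$N\leq\sigma^{d/2}$. By Cramer's rule, every $Ny_i'(x)$ is an integer. Choose $x$
from $S_i$ that many times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $y$ from Theorem~\ref{thm:menus}, so that $T(y)=q$. Properties (i), (ii)
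and (iii) give GMMS, MMS and Pareto optimality for every choice from the menus.
Properties (i) and (iii) allow repeated agents, so they also apply to replicas.
Each part of the theorem now follows from the same part of
Lemma~\ref{lem:round}. In (a), the error is an integer smaller than $2k$. In (d),
multiples of $N$ are obtained by repeating the chosen bundles.
\end{proof}

Under free disposal we obtain a strengthening of the existence theorem of
\citet{budish2011}. Given prices, the \emph{market-clearing error} is the
Euclidean norm of demand minus supply, where unsold copies of items with price
zero are not counted.

\begin{corollary}\label{cor:budish}
Assume free disposal, and let $\B$ be a downward closed family of sets of size
at most $k$. Put $\sigma=\min\{2k,d\}$. For every $\beta\in(0,1)$ there are
prices $p\geq0$, budgets in $[1-\beta,1]$ and an assignment such that:
every agent holds a most preferred affordable bundle; the market-clearing error
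is at most $\sqrt{\sigma d}/2$; and the assignment is GMMS, MMS, EF1 and Pareto
optimal.
\end{corollary}

\begin{proof}
Round the random assignment of Theorem~\ref{thm:menus} by
Lemma~\ref{lem:round}(b). The result is GMMS, MMS and Pareto optimal. Take $p$
from Step 4 with $\theta<\min\{\beta,1/k\}$. Here $D_p(x)=1-p\cdot x$. We have
$T(y)\leq q$, with equality on positively priced items by \eqref{eq:positive}.
This gives the error bound.

Give agent $i$ the budget $\max\{p\cdot x_i,1-\beta\}$. By \eqref{eq:gap}, every
bundle that she strictly prefers to $x_i$ costs at least $1-\theta D_p(x_i)$,
which exceeds this budget. Lastly, if $x_h\succ_i x_i$, then $x_h$ has positive
price and so is nonempty. Removing its most expensive item $g$ leaves a price of
at most $1-1/k$. Thus $D_p(x_h-g)\geq1/k>\theta D_p(x_i)$, and \eqref{eq:gap}
gives $x_i\succeq_i x_h-g$.
\end{proof}

We now remove the restriction on bundles for additive valuations.

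\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Put $L=\lfloor\rho s\rfloor+1$ and $\B=\{x\in\Z_{\geq0}^d:|x|\leq L\}$. Since
$m/n<s<L$, we have $q/n\in\conv\B$. Apply Theorem~\ref{thm:menus} without
disposal, and call the members of the sets $S_i$ \emph{menu bundles}.

\medskip\noindent\textbf{Step 1: menu bundles have size at most $s$.}
The expected sizes sum to $m$, so some menu bundle $w\in S_h$ has $|w|\leq m/n$.
Let $x\in S_i$ be a nonempty menu bundle and let $g$ be an item in it. Then
$(w+g,\,x-g)$ is a $2$-division of $w+x$. For goods, $w+g\succ_h w$, so (i)
gives $w\succeq_h x-g$. For chores, $x-g\succ_i x$, so (i) gives
$x\succeq_i w+g$, that is, $x-g\succeq_i w$. In either case
$|x|-1\leq\rho|w|$, and hence $|x|\leq s$.

\medskip\noindent\textbf{Step 2: the size limit $L$ can be dropped.}
Suppose that a division into unrestricted bundles violates (i), (ii) or (iii).
Its parts have average size at most $s<L$. For chores, a part of size above $L$
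is strictly worse for every agent than every menu bundle, so no such part
occurs. For goods, as long as some part has size above $L$, move one of its
items to a part of size below $L$. The receiving part improves. The giving part
keeps at least $L>\rho s$ items, so every agent strictly prefers it to every menu
bundle. We end with a violating division into bundles of $\B$, which is
impossible.

\medskip\noindent\textbf{Step 3: rounding.}
Every choice from the menus is thus GMMS and Pareto optimal with unrestricted
bundles. It is also EFX, by the one-item transfer of Step 1 applied to any two
menu bundles. Lemma~\ref{lem:round} applies with $k=s$ and $\sigma=2s^2$, and its
part (d) proves (a).

For (b), run the same argument, with the same $s$ and $L$, on the reduced supply
$q'(g)=\max\{0,q(g)-(2s-1)\}$. Lemma~\ref{lem:round}(a) gives an assignment whose
demand is within $2s-1$ of $q'$ in each coordinate. Items with $q'(g)=0$ occur in
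no menu bundle. The demand for every item $g$ therefore lies between
$q(g)-(4s-2)$ and $q(g)$.
\end{proof}

\section{The Limits of Replication}\label{sec:limits}

The replication factor cannot be an absolute constant, even for additive goods.
For general preferences, the restriction to multiples cannot be dropped either.

\begin{proposition}\label{prop:limits}
Let $n\geq2$.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item There is an instance with $n$ agents and monotone valuations whose
$N$-fold replica has an MMS allocation only if $n$ divides $N$.
\item There is an instance with $n$ agents and strictly positive additive
valuations whose $N$-fold replica has an MMS allocation only if $N\geq n-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The items are the points $g$ of $\{1,\ldots,n\}^n$, with one copy each. Call
$H_{i,a}=\{g:g_i=a\}$ a \emph{slab in direction $i$}. Suppose that the supply of
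the $N$-fold replica is divided into slabs, with $H_{i,a}$ used $t_{i,a}$ times.
Then $\sum_i t_{i,g_i}=N$ for every $g$. Varying one coordinate of $g$ shows that
\begin{equation}\label{eq:slabs}
 t_{i,a}=t_i\ \text{ does not depend on }a,\qquad\sum_i t_i=N.
\end{equation}

(a) Bundles are sets. Agent $i$ values a bundle at $1$ if it contains a slab in
direction $i$, and at $0$ otherwise. Her maximin share in every replica is $1$.
In an MMS allocation, counting copies shows that each clone of $i$ holds exactly
one slab in direction $i$ and that the supply is exhausted. By \eqref{eq:slabs},
$N=nt_i$.

(b) Let $\mathcal U$ be the affine space of weight vectors that give every slab
weight $1$. It contains the constant vector $n^{1-n}$. Choose $u\in\mathcal U$
with all entries above $n^{1-n}/2$ and with the following property: if
$u\cdot x=1$ for a bundle $x$, then $u'\cdot x=1$ for all $u'\in\mathcal U$. Only
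bundles of size at most $2n^{n-1}$ matter, so this excludes finitely many proper
affine subspaces of $\mathcal U$.

Every bundle $x$ of weight $1$ is then a slab. Indeed, $x$ is orthogonal to all
directions in $\mathcal U$, so it is a linear combination of slabs, say
$x(g)=\sum_i f_i(g_i)$. The numbers $f_i(a)-\min f_i$ and
$\sum_i\min f_i=\min_g x(g)$ are nonnegative integers. Hence $x$ is a sum of
slabs, and its weight counts the summands.

Give agent $i$ the values
\[
 v_i(g)=u(g)+\varepsilon\sum_{h\neq i}\Bigl(\mathbf 1[g_h=1]-\frac1n\Bigr).
\]
Take $\varepsilon>0$ so small that all values are positive and that each of the
finitely many bundles of weight below $1$ has value below $1$ for every agent.
Slabs in direction $i$ are worth exactly $1$ to agent $i$, so her maximin share
in every replica is $1$. In an MMS allocation every bundle therefore has weight
at least $1$. The total weight is $nN$, so all bundles are slabs and
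\eqref{eq:slabs} applies.

Choose $h$ with $t_h\geq1$. Each of the $n-1$ slabs $H_{h,a}$ with $a\neq1$ is
worth less than $1$ to every agent other than $h$. These slabs must go to clones
of $h$, and so $N\geq n-1$.
\end{proof}

We do not know whether, for additive valuations, every sufficiently large
replica has a complete PMMS allocation.

\begin{remark}[Origin of the construction]
Perturbing incomes to make demand well behaved is due to \citet{budish2011},
and equilibria from random incomes are due to \citet{nguyen2025}. Steps 2 and 3
of Section~\ref{sec:equilibrium} adapt their approach. The income distribution,
the gap \eqref{eq:gap} and its consequences for pairs and groups are the
contribution of this paper. Lemma~\ref{lem:round}(a) is iterative rounding in
the manner of \citet{beck1981} and \citet{nguyen2016}. Inequality
\eqref{eq:vertex} is the Shapley--Folkman argument \citep{starr1969}. The
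variance bound and the proof of EF1 follow \citet{budish2011}.
Proposition~\ref{prop:limits}(b) uses the method of \citet{kurokawa2018}, who
perturb a common valuation that has only a few perfectly balanced partitions.
\end{remark}

\end{document}
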